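# A classification-free proof that $\underline{\mathrm{gd}}=\mathrm{vcd}$ for lattices in semisimple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacoste proved that the proper geometric dimension of a lattice in the automorphism group of a real semisimple Lie algebra equals its virtual cohomological dimension. His proof, and the work of Aramayona, Degrijse, Martínez-Pérez and Souto on which it rests, go case by case through the simple Lie algebras. We give a short uniform proof of the full theorem, using neither classification results nor Bredon cohomology.

## 1. Introduction

A *model for* $\underline E\Gamma$ is a $\Gamma$-CW complex with finite stabilizers in which every finite subgroup has contractible fixed set. The least dimension of a model is denoted $\underline{\mathrm{gd}}\,\Gamma$. If $\Gamma$ is virtually torsion-free, then $\mathrm{vcd}\,\Gamma\le\underline{\mathrm{gd}}\,\Gamma$.

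**Theorem** (Lacoste [La]). *Let $\mathfrak g$ be a real semisimple Lie algebra and let $\Gamma$ be a lattice in $\mathrm{Aut}(\mathfrak g)$. Then*
$$\underline{\mathrm{gd}}\,\Gamma=\mathrm{vcd}\,\Gamma .$$
*In particular, this holds for every lattice in the full isometry group of a symmetric space of non-compact type without Euclidean factors.*

**Previous work.** Ash [As] constructed models of minimal dimension for arithmetic subgroups of general linear groups. Aramayona, Degrijse, Martínez-Pérez and Souto [ADMS] treated real rank one and the classical simple groups. Their strategy, which we keep, is to control the *singular set*, the set of points with non-trivial stabilizer. They estimate its dimension family by family and apply results on Bredon cohomology to the Borel–Serre bordification. For $\mathrm{SL}_n(\mathbb R)$ and $\mathrm{SO}(p,q)$ the estimate is not enough, and they construct explicit cohomology classes.

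Lacoste [La] builds on these computations. He handles the exceptional groups and the outer automorphisms using Cartan's classification, Berger's classification of symmetric pairs, and the Gray–Wolf classification of automorphisms of order three. To my knowledge, this is the only previous proof of the theorem.

**What is new.** The contribution of this paper is the proof. Three short lemmas replace the whole case analysis of [ADMS] and [La]. They concern an irreducible non-cocompact lattice acting on a symmetric space of rank $\ell\ge2$.

* Every non-trivial element of finite order has a fixed set of codimension at least $\ell$, and equality occurs only for involutions (Lemma 3).
* If two fixed sets of codimension $\ell$ meet in a hypersurface of each, then each involution reflects the other's fixed set (Lemma 4).
* If the rational rank is also $\ell$, then every fixed set of codimension $\ell$ is unbounded modulo $\Gamma$ (Lemma 5).

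The first statement shows that the singular set has dimension at most $\mathrm{vcd}\,\Gamma$. When equality holds, the other two allow us to collapse its top-dimensional simplices from infinity. The classical Eilenberg–Ganea construction then finishes the proof.

For irreducible symmetric spaces, the inequality in Lemma 3 is a special case of a theorem of Berndt and Olmos [BO] on totally geodesic submanifolds. We prove what we need directly, by counting weights. No result of [ADMS], [La] or [BO] is used. Like the earlier proof, ours relies on Margulis arithmeticity and the Borel–Serre formula for $\mathrm{vcd}$.

## 2. Standard facts

The lattice $\Gamma$ is finitely generated and linear, hence virtually torsion-free. Dividing $\mathfrak g$ by its largest compact ideal replaces $\Gamma$ by a lattice $\Gamma/N$ with $N$ finite. The two groups have the same $\mathrm{vcd}$, and a model for $\Gamma/N$ is a model for $\Gamma$. So we may assume that $\mathfrak g\neq0$ has no compact factors.

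Let $G=\mathrm{Aut}(\mathfrak g)^0$, and let $S$ be its symmetric space, of dimension $n$ and rank $\ell$. A point $x\in S$ corresponds to a Cartan involution $\theta_x$. It defines a norm on $\mathfrak g$ by $|v|_x^2=-B(v,\theta_xv)$, where $B$ is the Killing form. We have $|gv|_{gx}=|v|_x$ for all $g\in\mathrm{Aut}(\mathfrak g)$.

Besides textbook Lie theory and topology, we use the following four facts.

**(F1) Triangulation.** The space $S$ has a $\Gamma$-invariant triangulation in which every simplex is fixed pointwise by its stabilizer. To obtain it, apply [Il] to the finite group $\Gamma/\Lambda$ acting on the manifold $\Lambda\backslash S$, where $\Lambda$ is a torsion-free normal subgroup of finite index.

The fixed set of a finite subgroup is then a subcomplex. It is also a non-empty, complete, convex, totally geodesic submanifold. In particular $S$ is a model for $\underline E\Gamma$.

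**(F2) Decomposition** [Ra, 5.21, 5.22]. The lattice $\Gamma$ is *irreducible* if it meets every proper connected normal subgroup of $G$ trivially. This property is invariant under commensurability. In general $G=G_1\times\dots\times G_m$, where each $\Gamma\cap G_i$ is an irreducible lattice in $G_i$, and the product of these lattices has finite index in $\Gamma$.

**(F3) Arithmeticity** ([Ma, Ch. IX]; [Mo, 5.2.1, 5.3.2]). Suppose that $\Gamma$ is irreducible and not cocompact, and that $\ell\ge2$. Then $\mathfrak g$ has a $\mathbb Q$-form $\mathfrak g_{\mathbb Q}$, simple over $\mathbb Q$, such that $\Gamma$ is commensurable with the integer points of the adjoint group $\mathbf G$ of $\mathfrak g_{\mathbb Q}$.

In this situation all of $\Gamma$, including its outer elements, preserves $\mathfrak g_{\mathbb Q}$. Indeed, some normal subgroup of finite index in $\Gamma$ consists of integer points of $\mathbf G$, and it is Zariski dense by Borel's density theorem. Conjugation by $\gamma\in\Gamma$ preserves this subgroup, so it is a $\mathbb Q$-automorphism of $\mathbf G$. Its differential is $\gamma$. Summing the finitely many $\Gamma$-translates of a $\mathbb Z$-lattice in $\mathfrak g_{\mathbb Q}$, we obtain a $\Gamma$-invariant $\mathbb Z$-lattice $L\subset\mathfrak g_{\mathbb Q}$.

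**(F4) The value of vcd** ([BS, §§9, 11]; [BGS, §10] in rank one). Let $\Gamma$ be irreducible. Put $r=0$ if $\Gamma$ is cocompact. Otherwise put $r=1$ if $\ell=1$, and $r=\mathrm{rank}_{\mathbb Q}\mathbf G$ if $\ell\geq2$. Then $r\le\ell$ and
$$\mathrm{vcd}\,\Gamma=n-r .$$
Moreover, $\Gamma$ contains the fundamental group of a closed aspherical manifold of dimension $n-r$. In the three cases this manifold is, respectively, $\Lambda\backslash S$, a cusp cross-section of $\Lambda\backslash S$, and the Borel–Serre face of a minimal parabolic $\mathbb Q$-subgroup.

## 3. Two topological lemmas

The first lemma is an equivariant version of Whitehead's observation that an open manifold has a spine of positive codimension [Wh, Lemma 2.1].

Let $Y$ be a countable simplicial $\Gamma$-complex of dimension at most $k$, where $k\ge1$, in which stabilizers fix their simplices pointwise. Call two $k$-simplices *neighbours* if they share a $(k-1)$-face that lies in no third $k$-simplex. Let $\mathcal G(Y)$ be the graph whose vertices are the orbits of $k$-simplices, with two distinct orbits joined when they contain a pair of neighbours. Every vertex has degree at most $k+1$.

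**Lemma 1.** *If $\mathcal G(Y)$ has no finite component, then $Y$ equivariantly deformation retracts to a subcomplex of dimension less than $k$.*

*Proof.* We first list the vertices of $\mathcal G(Y)$ as $v_1,v_2,\dots$ so that each is joined to a later one. Take any vertex $v$. Deleting it creates finitely many finite components. List their vertices in order of decreasing distance from $v$, and then list $v$. The remaining graph contains a vertex joined to $v$, and again has no finite component. Repeat, always taking for $v$ the first unlisted vertex in some fixed enumeration.

Choose $\sigma_i\in v_i$ and a $(k-1)$-face $\tau_i$ across which $\sigma_i$ has a neighbour in a later orbit. The two $k$-simplices containing $\tau_i$ lie in different orbits, so $\tau_i$ and $\sigma_i$ have the same stabilizer. The earlier of these two orbits is $v_i$, so the orbits $\Gamma\tau_i$ are distinct.

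For $j\ge0$, let $Y_j$ be obtained from $Y$ by deleting the open simplices in $\Gamma\sigma_i\cup\Gamma\tau_i$ for all $i>j$. This is a subcomplex, because both $k$-simplices containing a deleted face are deleted. For $j\geq1$, the simplex $\tau_j$ is a free face of $\sigma_j$ in $Y_j$. Collapsing each $\gamma\sigma_j$ from $\gamma\tau_j$ gives an equivariant deformation retraction of $Y_j$ to $Y_{j-1}$.

Perform this retraction during the time interval $[2^{-j},2^{-j+1}]$. The result is an equivariant deformation retraction of $Y=\bigcup_j Y_j$ to $Y_0$, which has no $k$-simplices. ∎

The second lemma is a geometric variant of [ADMS, Corollary 3.4] that does not require cocompactness. The proof is the Eilenberg–Ganea argument [Br, VIII.7].

**Lemma 2.** *Let $\Gamma$ be virtually torsion-free and let $d\ge\max(3,\mathrm{vcd}\,\Gamma)$. If some finite-dimensional model $X$ for $\underline E\Gamma$ has singular set of dimension less than $d$, then $\underline{\mathrm{gd}}\,\Gamma\le d$.*

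*Proof.* The $(d-1)$-skeleton $W$ of $X$ is $(d-2)$-connected and contains the singular set. Put $M=H_{d-1}(W)$. The cellular chain complex of $X$ gives exact sequences
$$0\to M\to C_{d-1}\to\dots\to C_0\to\mathbb Z\to0,$$
$$0\to C_{\dim X}\to\dots\to C_d\to M\to0 .$$
By the first, $M$ is projective over $\mathbb Z\Lambda$, where $\Lambda\le\Gamma$ is torsion-free of finite index [Br, VIII.2.1]. The second is a free $\mathbb Z\Gamma$-resolution, so $M$ has finite projective dimension $p$ over $\mathbb Z\Gamma$.

Suppose that $p>0$. The functor $\mathrm{Ext}^p_{\mathbb Z\Gamma}(M,-)$ is non-zero and right exact, so it is non-zero on some free module. But a free module is induced from $\Lambda$, and hence coinduced from $\Lambda$. By Shapiro's lemma the functor vanishes on it, a contradiction. Thus $M$ is projective over $\mathbb Z\Gamma$.

By Eilenberg's trick, $M\oplus F$ is free for some free $\mathbb Z\Gamma$-module $F$. Attach free orbits of $(d-1)$-cells to $W$, each cell by a constant map, so that $H_{d-1}$ becomes $M\oplus F$. By the Hurewicz theorem, a basis of this module is represented by spheres. Attach free orbits of $d$-cells along these spheres.

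The resulting $d$-dimensional complex is simply connected and acyclic, hence contractible. Non-trivial subgroups have the same fixed sets in it as in $X$, so it is a model for $\underline E\Gamma$. ∎

## 4. Fixed sets

Throughout this section $\Gamma$ is irreducible and not cocompact, and $\ell\ge2$, so that (F3) applies. We write $S^\alpha$ for the fixed set of $\alpha\in\Gamma$.

**Lemma 3.** *If $\alpha\in\Gamma\setminus\{1\}$ has finite order, then $\operatorname{codim}S^\alpha\ge\ell$. If equality holds, then $\alpha^2=1$.*

*Proof.* Put $\mathfrak h=\ker(\alpha-1)$ and $\mathfrak q=\operatorname{im}(\alpha-1)$. Then $\mathfrak g=\mathfrak h\oplus\mathfrak q$ and $[\mathfrak h,\mathfrak q]\subset\mathfrak q$. The kernel of the action of $\mathfrak h$ on $\mathfrak q$ is normalized by $\mathfrak h$ and commutes with $\mathfrak q$, so it is an ideal of $\mathfrak g$. This ideal is proper and defined over $\mathbb Q$, hence zero. So $\mathfrak h$ acts faithfully on $\mathfrak q$.

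Choose $o\in S^\alpha$. Then $\theta=\theta_o$ commutes with $\alpha$. Let $\mathfrak p\cong T_oS$ be the $(-1)$-eigenspace of $\theta$, and let $\mathfrak b$ be a maximal abelian subspace of $\mathfrak h\cap\mathfrak p\cong T_oS^\alpha$. Decompose $\mathfrak q$ into weight spaces $\mathfrak q_\lambda$ for $\mathfrak b$. We have $\theta\mathfrak q_\lambda=\mathfrak q_{-\lambda}$. Let $\Psi$ contain one weight from each pair $\pm\lambda$ of non-zero weights. Then
$$\operatorname{codim}S^\alpha=\dim(\mathfrak q\cap\mathfrak p)=\dim(\mathfrak q_0\cap\mathfrak p)+\sum_{\lambda\in\Psi}\dim\mathfrak q_\lambda .$$

The centralizer of $\mathfrak b$ in $\mathfrak p$ is $\mathfrak b\oplus(\mathfrak q_0\cap\mathfrak p)$, and it contains a maximal abelian subspace of $\mathfrak p$. So the first term on the right is at least $\ell-\dim\mathfrak b$. By faithfulness, $\Psi$ spans $\mathfrak b^*$. So the sum is at least $\dim\mathfrak b$. This proves the inequality.

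Suppose that equality holds. Then $\dim\mathfrak q_\lambda=1$ for every $\lambda\in\Psi$. Also $\dim S^\alpha=n-\ell>0$, so $\mathfrak b\ne0$ and $\Psi\neq\emptyset$. Take $\lambda\in\Psi$ and $0\neq v\in\mathfrak q_\lambda$. The element $\alpha$ has finite order, preserves the line $\mathfrak q_\lambda$, and does not fix $v$. Hence $\alpha v=-v$.

The non-zero vector $v-\theta v\in\mathfrak p$ is therefore fixed by $\alpha^2$ but not by $\alpha$. So $\operatorname{codim}S^{\alpha^2}<\ell$, and the inequality just proved forces $\alpha^2=1$. ∎

For the rest of this section assume that $r=\ell$, and put $d=n-\ell=\mathrm{vcd}\,\Gamma$. Call an element $\alpha\in\Gamma$ of finite order *extremal* if $\dim S^\alpha=d$. By Lemma 3, extremal elements are involutions.

We record one consequence of this assumption. Let $\mathbf A$ be any maximal $\mathbb Q$-split torus of $\mathbf G$, with real Lie algebra $\mathfrak a$. Since $r=\ell$, it is also a maximal $\mathbb R$-split torus, and the restricted root spaces $\mathfrak g_\lambda$ are defined over $\mathbb Q$. The ideal generated by one root space is a simple factor of $\mathfrak g$ defined over $\mathbb Q$, so $\mathfrak g$ is simple.

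The restricted root system is thus irreducible of rank at least two. It has two distinct non-orthogonal simple roots $\lambda,\mu$, and for these $[\mathfrak g_\lambda,\mathfrak g_\mu]\ne0$. Hence
$$\mathfrak n=\bigoplus_{\lambda>0}\mathfrak g_\lambda\ \text{ is not abelian},\qquad d=\dim\mathfrak n\ge3. \tag{$*$}$$

**Lemma 4.** *Let $\alpha,\beta$ be extremal with $S^\alpha\ne S^\beta$, and let $\tau$ be a $(d-1)$-simplex in $S^\alpha\cap S^\beta$. Then $\beta$ interchanges the two $d$-simplices of $S^\alpha$ that contain $\tau$.*

*Proof.* The intersection $S^\alpha\cap S^\beta$ is a totally geodesic submanifold of dimension $d-1$. Let $V$ be its normal space at a point $o\in\tau$. Each of the involutions $\alpha,\beta$ fixes exactly a line in $V$, and the two lines are distinct. So $-\alpha|_V$ and $-\beta|_V$ are distinct hyperplane reflections.

Consequently $\alpha\beta$ acts on $T_oS$ as a non-trivial rotation of a plane, fixing the orthogonal complement of that plane. It has finite order because it fixes $o$, and
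$$\operatorname{codim}S^{\alpha\beta}=2\le\ell .$$
Lemma 3 gives $\ell=2$ and $(\alpha\beta)^2=1$.

Thus $\beta$ commutes with $\alpha$. It preserves $S^\alpha$ and permutes the two $d$-simplices of $S^\alpha$ containing $\tau$. If it preserved one of them, it would fix that simplex pointwise, contradicting $\dim(S^\alpha\cap S^\beta)=d-1$. ∎

This situation does occur. In $\mathrm{SL}_3(\mathbb Z)$, the fixed sets of the three diagonal involutions have dimension $3$ and meet along a flat of dimension $2$.

**Lemma 5.** *If $\alpha$ is extremal, then the $d$-simplices of $S^\alpha$ represent infinitely many $\Gamma$-orbits.*

*Proof.* **Step 1: $\alpha$ preserves a maximal $\mathbb Q$-split torus.** This is a known property of involutions [HW, §2], and we recall the argument.

Let $\mathbf P$ be a minimal parabolic $\mathbb Q$-subgroup. By the Bruhat decomposition [Bo, §§20–21], the $\alpha$-invariant group $\mathbf P\cap\alpha(\mathbf P)$ has the form $Z_{\mathbf G}(\mathbf A_0)\ltimes\mathbf U$. Here $\mathbf A_0$ is a maximal $\mathbb Q$-split torus of $\mathbf G$, and $\mathbf U$ is the unipotent radical of the intersection.

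By conjugacy of Levi subgroups, $\alpha(\mathbf A_0)=u\mathbf A_0u^{-1}$ for some $u\in\mathbf U(\mathbb Q)$. Since $\alpha^2=1$, the element $\alpha(u)u\in\mathbf U$ normalizes $\mathbf A_0$, so it is trivial. Put $w=\exp(\frac12\log u)\in\mathbf U(\mathbb Q)$. Then $\alpha(w)u=w^{-1}u=w$, so the torus $\mathbf A=w\mathbf A_0w^{-1}$ is $\alpha$-invariant.

Let $\mathfrak a$ be its real Lie algebra. The involution $\alpha$ preserves the maximal flat $\{x\in S:\theta_x|_{\mathfrak a}=-1\}$, so it fixes a point $o$ of this flat. Put $\theta=\theta_o$, with $(-1)$-eigenspace $\mathfrak p\supset\mathfrak a$.

**Step 2: $\alpha$ fixes a non-zero vector $\xi\in\mathfrak a$.** Suppose instead that $\alpha=-1$ on $\mathfrak a$. Since $\operatorname{codim}S^\alpha=\ell=\dim\mathfrak a$, the map $\alpha$ is then the identity on the orthogonal complement of $\mathfrak a$ in $\mathfrak p$. In particular, for every root vector $v\in\mathfrak g_\lambda$,
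$$\alpha(v-\theta v)=v-\theta v .$$
Both $\alpha$ and $\theta$ interchange $\mathfrak g_\lambda$ and $\mathfrak g_{-\lambda}$. Comparing components gives $\alpha v=-\theta v$. Therefore, for $v,v'\in\mathfrak n$,
$$-\theta[v,v']=\alpha[v,v']=[-\theta v,-\theta v']=\theta[v,v'] .$$
So $\mathfrak n$ is abelian, contradicting $(*)$.

**Step 3: $S^\alpha$ is unbounded modulo $\Gamma$.** The geodesic $c(t)=\exp(t\operatorname{ad}\xi)\,o$ lies in $S^\alpha$. Choose a root $\lambda$ with $\lambda(\xi)>0$. As $\mathfrak g_\lambda$ is defined over $\mathbb Q$, it contains a non-zero vector $v\in L$, and
$$|v|_{c(t)}=e^{-t\lambda(\xi)}|v|_o\longrightarrow0\qquad(t\to\infty).$$
On the other hand, the function $x\mapsto\min\{|v'|_x:0\ne v'\in L\}$ is positive, continuous and $\Gamma$-invariant. It is thus bounded away from zero on any finite union of orbits of closed simplices. So no such union contains $S^\alpha$. ∎

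## 5. Proof of the theorem

It suffices to construct a model of dimension at most $\mathrm{vcd}\,\Gamma$.

### Irreducible lattices

Put $d=\mathrm{vcd}\,\Gamma=n-r$, and let $\Sigma$ be the singular set of $S$. Recall that in a connected triangulated $k$-manifold without boundary, every $(k-1)$-simplex lies in exactly two $k$-simplices. Moreover, any two $k$-simplices are joined by a chain of $k$-simplices in which consecutive ones share a $(k-1)$-face.

**Case $r\le1$.** If $r=0$, then $S$ itself is a model of dimension $d$. If $r=1$, then $\Gamma$ is not cocompact, so the connected graph $\mathcal G(S)$ is infinite. By Lemma 1, $S$ equivariantly deformation retracts to a subcomplex of dimension at most $n-1=d$, and this subcomplex is a model.

**Case $2\le r<\ell$.** By Lemma 3, $\dim\Sigma\le n-\ell<d$. There are at least $\ell$ positive restricted roots, so $d>n-\ell\ge\ell\ge3$. Lemma 2 applies to $X=S$.

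**Case $2\le r=\ell$.** Now $\dim\Sigma\le d$ by Lemma 3, and $d\ge3$ by $(*)$. We check the hypothesis of Lemma 1 for $Y=\Sigma$ and $k=d$.

Every $d$-simplex of $\Sigma$ lies in $S^\alpha$ for some extremal $\alpha$. Consider two $d$-simplices of $S^\alpha$ with a common $(d-1)$-face $\tau$. If they are not neighbours in $\Sigma$, then $\tau$ lies in a third $d$-simplex of $\Sigma$. That simplex belongs to some $S^\beta\ne S^\alpha$ with $\beta$ extremal. By Lemma 4, the first two simplices then lie in the same orbit.

It follows that all the $d$-simplices of $S^\alpha$ represent vertices in a single component of $\mathcal G(\Sigma)$. This component is infinite by Lemma 5.

Lemma 1 now gives an equivariant deformation retraction of $\Sigma$ to a subcomplex $\Sigma'$ of dimension less than $d$. We may take the retraction $\rho:\Sigma\to\Sigma'$ to be cellular. The adjunction space $X=S\cup_\rho\Sigma'$ is a finite-dimensional $\Gamma$-CW complex with singular set $\Sigma'$. Since $\rho$ is an equivariant homotopy equivalence, so is the quotient map $S\to X$. Lemma 2 applied to $X$ gives $\underline{\mathrm{gd}}\,\Gamma\le d$.

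### Arbitrary lattices

Write $G=G_1\times\dots\times G_m$ as in (F2), and let $\mathfrak g_i$ be the Lie algebra of $G_i$. By (F2), the $G_i$ are exactly the minimal connected normal subgroups of $G$ that meet $\Gamma$ in an infinite group. So $\Gamma$ permutes them.

Let $\Gamma_i\le\mathrm{Aut}(\mathfrak g_i)$ be the image of the stabilizer of $\mathfrak g_i$ in $\Gamma$. It contains $\Gamma\cap G_i$ with finite index, so it is an irreducible lattice. Put $d_i=\mathrm{vcd}\,\Gamma_i$. By (F4), the subgroup $\prod_i(\Gamma\cap G_i)$ contains the fundamental group of a closed aspherical manifold of dimension $\sum_i d_i$. Hence
$$\mathrm{vcd}\,\Gamma\ge\sum_i d_i .$$

From each $\Gamma$-orbit of factors choose one factor $\mathfrak g_i$, and let $k_i$ be the size of its orbit. Identify the other factors in that orbit with $\mathfrak g_i$ by elements of $\Gamma$. This embeds $\Gamma$ in the product of the wreath products $\Gamma_i\wr\mathrm{Sym}(k_i)$, taken over the chosen indices.

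For each chosen index, the irreducible case provides a $d_i$-dimensional model $X_i$ for $\underline E\Gamma_i$. Use copies of it for the other indices in the same orbit. Then $\Gamma$ acts with finite stabilizers on
$$X=X_1\times\dots\times X_m .$$
The fixed set of a finite subgroup $H\le\Gamma$ is homeomorphic to $\prod_jX_j^{H_j}$. Here $j$ runs over representatives of the $H$-orbits in $\{1,\dots,m\}$, and $H_j$ is the stabilizer of $j$ in $H$. This product is contractible.

Finally, the stabilizer of a product cell of $X$ is finite and acts on its characteristic disc by permuting factors. Triangulate these discs equivariantly and apply equivariant cellular approximation to the attaching maps. This gives a $\Gamma$-CW complex with the same dimension and equivariant homotopy type as $X$. It is a model for $\underline E\Gamma$, so
$$\underline{\mathrm{gd}}\,\Gamma\le\sum_i d_i\le\mathrm{vcd}\,\Gamma\le\underline{\mathrm{gd}}\,\Gamma .\qquad∎$$
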